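\documentclass[11pt]{article}
\usepackage[letterpaper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainresult}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Moral Bidders and the Golden Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mechanism is $\alpha$-moral if no player can gain from a lie more than $\alpha$ times what the lie costs the other players. Dobzinski and Oren introduced this notion and showed that, for $\alpha\leq 1$, deterministic $\alpha$-moral auctions for a single item earn no more than truthful ones when the values are i.i.d.\ from a certain subclass of the regular distributions. They asked what happens for non-identical or irregular distributions, and left the range $\alpha>1$ open.

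We prove that truthful mechanisms are optimal among $\alpha$-moral ones for \emph{all} independent distributions, any number of players, and every $\alpha\leq\frac{1+\sqrt5}{2}$. The golden ratio is the exact threshold: for every larger $\alpha$ and every number of players $n\geq2$, there is an i.i.d.\ distribution on four values for which an $\alpha$-moral mechanism beats Myerson's auction.

We also show that the restrictions to one item and to deterministic mechanisms are both needed. If either is dropped, moral mechanisms can beat truthful ones for every $\alpha>0$.
\end{abstract}

\section{Introduction}

A truthful mechanism must remove every profitable lie. Experiments suggest that this is more protection than a designer always needs. In the sender-receiver game of Gneezy \cite{Gneezy}, for example, subjects were less willing to lie when the harm to the other party was large relative to their own gain. An auctioneer who knows this has more mechanisms to choose from, and it is natural to ask whether any of them earns more than the optimal auction of Myerson \cite{Myerson}.

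\subsection*{Moral Mechanisms}

Dobzinski and Oren \cite{DO} made this question precise. They call a mechanism \emph{$\alpha$-moral} if the gain from any profitable misreport is bounded by $\alpha$ times the resulting loss of the other players. Truthfulness is the case $\alpha=0$, and the class grows with $\alpha$. Their setting, and ours, is the sale of one item by a deterministic mechanism. For $\alpha>0$ the allocation function need not be monotone and in general does not determine the payments, so Myerson's analysis does not apply.

They show that with correlated values, moral mechanisms can earn more than truthful ones for every $\alpha>0$. Their main theorem says that this cannot happen if $\alpha\leq1$ and the values are i.i.d.\ from a \emph{standard} distribution. These are distributions on an evenly spaced grid that satisfy a strengthening of regularity, and they include discrete uniform and exponential distributions. Their proof repairs the payment functions one grid step at a time. They ask whether moral mechanisms can earn more when the distributions are not identical or not regular, and they leave other values of $\alpha$ to future work. We are not aware of later progress on either question.

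Other relaxations of truthfulness have been compared with Myerson's auction. Balseiro, Besbes and Castro \cite{BBC} study approximate incentive compatibility. Berzack, Oshman and Talgam-Cohen \cite{BOT} show that Myerson-style auctions remain revenue-optimal under a family of restrictions on the bidders, such as the inability to overbid. In those models a player's willingness to deviate does not depend on what the deviation does to the others, so the results do not cover moral mechanisms.

\subsection*{The Main Result}

We remove every assumption on the distributions except independence, and we find the exact range of $\alpha$ for which this is possible. Let $\alpha^*=\frac{1+\sqrt5}{2}\approx1.618$.

\begin{mainresult}
Fix $n\geq2$ and $\alpha\geq0$. The optimal revenue of $\alpha$-moral mechanisms equals the optimal revenue of truthful mechanisms for all independent distributions of $n$ values if and only if $\alpha\leq\alpha^*$.
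\end{mainresult}

The ``if'' direction is Theorem \ref{thm-main}. The distributions may be different, irregular, discrete or continuous, and unbounded. In particular, the answer to the question of Dobzinski and Oren is negative throughout their range $0\leq\alpha\leq1$. The ``only if'' direction is Theorem \ref{thm-sharp}, and it holds already for i.i.d.\ values from a regular distribution on four points.

Our proof leaves the moral mechanism as it is and bounds its revenue instance by instance. For each player we choose a threshold that depends only on the other bids. To the revenue we add, for each player who reaches his threshold, his ironed virtual value minus the threshold. By independence these corrections have non-negative expectation. We choose the thresholds so that the corrected revenue never exceeds the highest virtual value. This is a dual certificate, in the spirit of the duality proofs for truthful mechanisms \cite{CDW,GH}. The new ingredient is the choice of thresholds, which mixes the prices of the given mechanism with the values and virtual values of the competitors. For $\alpha\leq1$ one threshold per player suffices and the argument takes a few lines. To reach the golden ratio we average over two thresholds.

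Section \ref{sec-beyond} describes what happens outside the scope of the theorem. Above the golden ratio the advantage of moral mechanisms is at most a factor of $\frac e{e-1}$, by the usual ex ante relaxation argument. With two units of the item, or with morality required only in expectation over a lottery, moral mechanisms can beat truthful ones for every $\alpha>0$, even with two i.i.d.\ players.

\subsection*{Open Questions and Future Directions}

For $\alpha>\alpha^*$ the worst-case ratio between moral and truthful revenue under independence lies in $(1,\frac e{e-1}]$, and we do not know its value. Our counterexample also leaves open whether the threshold is higher for narrower classes of distributions, such as the standard ones. Finally, it would be interesting to identify the optimal moral mechanisms with several units or with lotteries, since there they can differ from Myerson's even for small $\alpha$.

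\section{Model}\label{sec-model}

We use the model of \cite{DO}. One item is offered to $n\geq2$ players, and player $i$ has a private value $v_i\in[0,\infty)$. A \emph{mechanism} is a Borel function that maps each vector of bids to at most one winner and a payment for the winner. The payment lies between $0$ and the winner's bid, and losers pay nothing. In other words, mechanisms are deterministic, individually rational, and make no positive transfers. We write $\pi_j(v'\mid v_j)$ for the profit of player $j$ with value $v_j$ when the bid vector is $v'$. It equals $v_j$ minus his payment if he wins, and $0$ otherwise.

\begin{definition}[Dobzinski and Oren \cite{DO}]\label{def-moral}
Let $\alpha\geq0$. A mechanism is \emph{$\alpha$-moral} if, for every instance $v$, player $i$, and $v'=(v'_i,v_{-i})$ with $\pi_i(v'\mid v_i)>\pi_i(v\mid v_i)$,
\[
\pi_i(v'\mid v_i)-\pi_i(v\mid v_i)\;\leq\;\alpha\sum_{j\neq i}\big(\pi_j(v\mid v_j)-\pi_j(v'\mid v_j)\big).
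\]
A $0$-moral mechanism is called \emph{truthful}.
\end{definition}

An $\alpha$-moral mechanism is $\alpha'$-moral for all $\alpha'\geq\alpha$. As in \cite{DO}, revenue is evaluated under truthful bidding. We denote by $\Rev^M(v)$ the payment that $M$ collects in the instance $v$, and by $\Rev(M,\F)$ its expectation when $v$ is drawn from $\F=\F_1\times\dots\times\F_n$. The supremum of $\Rev(M,\F)$ over truthful mechanisms is $\OPT(\F)$.

Throughout, $x^+=\max\{x,0\}$ and $\beta=1/\alpha^*$. Note that
\[
\beta+\beta^2=1\qquad\text{and}\qquad\alpha^*=1+\beta .
\]

\section{Prices and Virtual Values}\label{sec-properties}

We need two known tools. Both are proved in Appendix \ref{app-missing} in the form that we use. The first describes moral mechanisms through the prices that they present. For $\alpha\leq1$ it is essentially the characterization by profit maximizers in \cite{DO}, and the same argument works for every $\alpha$.

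\begin{lemma}\label{lem-prices}
A mechanism is $\alpha$-moral if and only if there are functions $p_{-1},\ldots,p_{-n}$ with values in $[0,\infty]$ such that the following holds in every instance $v$, where $p_j=p_{-j}(v_{-j})$ and $u_j=v_j-p_j$.
\begin{enumerate}
\item If player $w$ wins, then he pays $p_w$, and $u_j\leq\alpha u_w$ for every $j\neq w$.
\item If nobody wins, then $u_j\leq0$ for every $j$.
\end{enumerate}
\end{lemma}

We call $p_j$ the \emph{price} of player $j$ and $u_j$ his \emph{potential profit}. If $\alpha\leq1$, the winner has the highest potential profit. If $\alpha>1$, the auctioneer may be able to pass over that player in favor of one who pays more.

The second tool collects the properties of Myerson's ironed virtual values, truncated at $0$ (see \cite{Myerson}, and \cite{Elkind} for finite supports). The error term $\delta$ lets us treat all bounded distributions by rounding.

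\begin{lemma}\label{lem-virtual}
Let $\F_1,\ldots,\F_n$ have bounded supports and let $\delta>0$. There are non-decreasing functions $\vv_1,\ldots,\vv_n$ on $[0,\infty)$ such that:
\begin{enumerate}
\item[(V1)] $0\leq\vv_j(x)\leq x$ for every $j$ and $x$.
\item[(V2)] $\E_{v_j\sim\F_j}\big[(\vv_j(v_j)-t)\cdot\one[v_j\geq t]\big]\geq-\delta$ for every $j$ and $t\geq0$.
\item[(V3)] Some truthful mechanism has expected revenue $\E_{v\sim\F}[\max_j\vv_j(v_j)]$.
\end{enumerate}
If the supports are finite, this holds with $\delta=0$, and the mechanism in (V3) is Myerson's auction.
\end{lemma}

\section{Revenue Maximization up to the Golden Ratio}\label{sec-independent}

\begin{theorem}\label{thm-main}
Let $0\leq\alpha\leq\frac{1+\sqrt5}2$, and let the values be drawn independently from arbitrary distributions $\F_1,\ldots,\F_n$ on $[0,\infty)$. Then every $\alpha$-moral mechanism $M$ satisfies
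\[
\Rev(M,\F)\leq\OPT(\F).
\]
Thus every optimal truthful mechanism is optimal among $\alpha$-moral mechanisms. If the supports are finite, the optimum is attained by Myerson's auction.
\end{theorem}

We first set up the proof for the case that all values are at most some constant $K$. Fix $\delta$ and virtual values as in Lemma \ref{lem-virtual}, and prices for $M$ as in Lemma \ref{lem-prices}. Replace every price above $K+1$ by $K+1$. This affects only players with negative potential profit, so the conditions of Lemma \ref{lem-prices} still hold on $[0,K]^n$, and all prices are now finite.

In an instance $v$ we abbreviate $\vv_j(v_j)$ to $\vv_j$. The \emph{correction} of player $j$ at threshold $t$ is
\[
g_j(t)=(\vv_j-t)\cdot\one[v_j\geq t].
\]
Clearly $g_j(t)\leq(\vv_j-t)^+$. If the threshold $t\geq0$ is a function of $v_{-j}$ only, then conditioning on $v_{-j}$ and applying (V2) gives
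\begin{equation}\label{eq-correction}
\E[g_j(t)]\geq-\delta .
\end{equation}
Here we use the independence of the values.

Rank the players by decreasing virtual value, breaking ties by index. The \emph{rival} $\rho(j)$ of player $j$ is the highest ranked player other than $j$. Let $A_j=\vv_{\rho(j)}$, and let $B_j$ be the second highest virtual value among the players other than $j$, with $B_j=0$ if $n=2$. Our first threshold is
\[
s_j=\max\{p_j,A_j\}.
\]
It is enough for $\alpha\leq1$. We present this case first, since it shows the idea and already answers the question of \cite{DO}.

\subsection{The Proof for $\alpha\leq1$}\label{subsec-warmup}

We claim that in every instance
\begin{equation}\label{eq-warmup}
\Rev^M(v)+\sum_jg_j(s_j)\leq\max_j\vv_j .
\end{equation}
By \eqref{eq-correction} and (V3), this gives $\Rev(M,\F)\leq\OPT(\F)+n\delta$, where $\delta$ is arbitrarily small.

Fix an instance and rename the players according to their rank, so that $\vv_1\geq\vv_2\geq\dots\geq\vv_n$. For $j\geq2$ we have $s_j\geq\vv_1$, so $g_j(s_j)\leq0$. Put $a=\min\{\vv_1,s_1\}$. Then $g_1(s_1)\leq\vv_1-a$ and $a\geq\vv_2\geq0$. This proves \eqref{eq-warmup} if nobody wins. Otherwise, let $w$ be the winner.

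\paragraph{Case I: $v_w\geq s_w$.} The winner's payment and correction add up to $p_w+\vv_w-s_w\leq\vv_w$. If $w=1$ we are done. If $w\neq1$ then $\vv_w\leq a$, so the left side of \eqref{eq-warmup} is at most $\vv_w+\vv_1-a\leq\vv_1$.

\paragraph{Case II: $v_w<s_w$.} Since $v_w\geq p_w$, we have $v_w<A_w$. Hence $w\neq1$ and $p_w\leq v_w<\vv_1\leq v_1$. The winner has a lower value than player $1$ and, because $\alpha\leq1$, at least as high a potential profit. So he has a lower price: $p_w<p_1\leq s_1$. It follows that $p_w\leq a$, and the left side of \eqref{eq-warmup} is at most $p_w+\vv_1-a\leq\vv_1$.

\subsection{Reaching the Golden Ratio}

Only Case II can fail when $\alpha>1$: a player with a low virtual value may win at a higher price than the one presented to his rival. However, he can do so only if his value is well above his price. Indeed, $p_w>p_1$ implies $u_w\geq\beta u_1>\beta(v_1-p_w)$. This suggests a second threshold, placed a $\beta$ fraction of the way from a player's price to his rival's value. Define
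\[
r_j=p_j+\beta\,(v_{\rho(j)}-p_j),\qquad\qquad t_j=\max\big\{p_j,\;B_j,\;\min\{A_j,r_j\}\big\}.
\]
Then $p_j\leq t_j\leq s_j$, and both $s_j$ and $t_j$ depend only on $v_{-j}$. The term $B_j$ ensures that only the two highest ranked players can have positive corrections. The key step is that the average of the two corrections has the property we need.

\begin{proposition}\label{prop-main}
If $M$ is $\alpha^*$-moral, then in every instance $v\in[0,K]^n$,
\[
\Rev^M(v)+\frac12\sum_j\big(g_j(s_j)+g_j(t_j)\big)\leq\max_j\vv_j .
\]
\end{proposition}

The proof follows the same two cases and is given in full in Appendix \ref{app-main}. We now derive the theorem.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $\alpha\leq\alpha^*$, the mechanism $M$ is $\alpha^*$-moral. Suppose first that the supports are bounded. Taking expectations in Proposition \ref{prop-main} and using \eqref{eq-correction} and (V3), we get
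\[
\Rev(M,\F)\leq\E[\max_j\vv_j]+n\delta\leq\OPT(\F)+n\delta .
\]
This holds for every $\delta>0$, so $\Rev(M,\F)\leq\OPT(\F)$. For finite supports we may take $\delta=0$, and the first inequality says that $M$ earns at most as much as Myerson's auction.

In general, let $E_K$ be the event that all values are at most $K$, where $K$ is large enough that $\Pr[E_K]>0$. The conditional distribution $\F^K$ given $E_K$ is a product distribution with bounded support. Therefore
\[
\E\big[\Rev^M(v)\cdot\one[E_K]\big]=\Pr[E_K]\cdot\Rev(M,\F^K)\leq\Pr[E_K]\cdot\OPT(\F^K)\leq\OPT(\F),
\]
where the last step holds because every truthful mechanism collects a non-negative payment outside $E_K$. Let $K\to\infty$ and apply monotone convergence.
\end{proof}

\section{Beyond the Golden Ratio: Moral Beats Truthfulness}\label{sec-beyond}

We now show that the range of $\alpha$ in Theorem \ref{thm-main} cannot be enlarged. We call a finitely supported distribution \emph{regular} if it needs no ironing, that is, if the origin and the points $(\Pr[v\geq x],\,x\Pr[v\geq x])$, for $x$ in the support, lie on a concave curve.

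\begin{theorem}\label{thm-sharp}
For every $\alpha>\frac{1+\sqrt5}2$ there is a regular distribution $\mathcal H$ on four values such that, for every $n\geq2$, some $\alpha$-moral mechanism $M$ satisfies $\Rev(M,\mathcal H^n)>\OPT(\mathcal H^n)$.
\end{theorem}

The idea is to change a single price in an optimal truthful auction. Player $1$ has value $2$. Player $2$ has one of two nearby values $X<Y$, and player $1$'s price is $1$ or $Y$, respectively. We would like to sell to player $2$ at a price slightly above $1$ when his value is $X$, and still sell to player $1$ at price $Y$ when it is $Y$. Morality requires roughly $1\leq\alpha(X-1)$ and $Y-1\leq\alpha(2-Y)$. There is room for both exactly when $\frac1\alpha<\frac\alpha{1+\alpha}$, that is, when $\alpha>\alpha^*$.

\begin{proof}
Let $\eta=\beta(\beta-\frac1\alpha)$, so that $0<\eta<\beta^2$. Set $X=1+\beta$, $Y=X+\eta$ and $\eps=\eta^2/4$. Then $1<X<Y<2$, and
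\begin{equation}\label{eq-params}
\beta-\eta\geq\frac1\alpha,\qquad\qquad 2-Y=\frac\beta\alpha .
\end{equation}
Define $\mathcal H$ on $\{1,X,Y,2\}$ by
\[
\Pr[v\geq X]=\frac1X,\qquad\Pr[v\geq Y]=\frac1Y,\qquad\Pr[v=2]=\eps .
\]
Its revenue curve joins the points $(0,0)$, $(\eps,2\eps)$, $(1/Y,1)$, $(1/X,1)$ and $(1,1)$. The slopes, which are the virtual values, are
\[
\vv(2)=2,\qquad\vv(Y)=\frac{1-2\eps}{1/Y-\eps}\in(0,2),\qquad\vv(X)=\vv(1)=0 .
\]
So $\mathcal H$ is regular, and $\E[\vv(v)\cdot\one[v\geq t]]=t\Pr[v\geq t]$ for every $t$ in the support.

Consider the following truthful mechanism $M_0$. Ignore bids below $1$, and sort the others into the classes $[1,Y)$, $[Y,2)$ and $[2,\infty)$. The player with the smallest index in the highest non-empty class wins. The price of each player is the smallest bid with which he would win, which is $1$, $Y$ or $2$, or $\infty$ if there is no such bid. By the identity above, the expected revenue of $M_0$ is the expected virtual value of its winner, which is $\E[\max_j\vv(v_j)]$. This is the revenue of Myerson's auction, so $\Rev(M_0,\mathcal H^n)=\OPT(\mathcal H^n)$.

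We change $M_0$ only in the instances $(2,z,1,\ldots,1)$, $z\geq0$. In these instances $M_0$ sells to player $1$. His price is $1$ if $z<Y$, it is $Y$ if $Y\leq z<2$, and it is $2$ if $z\geq2$. All other players have price $\infty$. The mechanism $M$ has the same price functions, except that
\[
p_{-2}(2,1,\ldots,1)=1+\eta .
\]
In these instances $M$ sells to player $2$ if $z=X$ or $z>Y$, and to player $1$ otherwise.

We verify the conditions of Lemma \ref{lem-prices}. In all other instances the prices and the outcome are those of $M_0$, so no loser has a positive potential profit. In the changed instances only players $1$ and $2$ have finite prices, and \eqref{eq-params} gives the following.
\begin{itemize}
\item If player $2$ wins then $z\geq X$, so $u_2\geq\beta-\eta\geq1/\alpha$, while $u_1\leq1$.
\item If player $1$ wins then $z\leq Y$, so $u_1\geq2-Y=\beta/\alpha$, while $u_2\leq\beta$.
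\end{itemize}
Hence $M$ is individually rational and $\alpha$-moral.

On the support of $\mathcal H^n$, the revenue rises by $\eta$ when $z=X$, falls by $1-\eta$ when $z=2$, and is otherwise unchanged. Conditioned on $v_{-2}=(2,1,\ldots,1)$, an event of positive probability, the expected change is
\[
\eta\Big(\frac1X-\frac1Y\Big)-(1-\eta)\eps=\frac{\eta^2}{XY}-(1-\eta)\frac{\eta^2}4>0 .\qedhere
\]
\end{proof}

The advantage of moral mechanisms remains bounded as $\alpha$ grows. The proof is the familiar combination of the ex ante relaxation and the correlation gap \cite{CHMS,Yan}, which needs only that a player's price does not depend on his own bid.

\begin{proposition}\label{prop-gap}
For every $\alpha\geq0$, every $\alpha$-moral mechanism $M$, and every product distribution $\F$, we have $\Rev(M,\F)\leq\frac e{e-1}\OPT(\F)$.
\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{thm-main}, we may assume that the supports are bounded and the prices are finite. Let $h(x)=\sum_j\Pr[\vv_j>x]$ and $\tau=\inf\{x\geq0:h(x)\leq1\}$. In every instance,
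\[
\Rev^M(v)\leq\tau+\sum_j(p_j-\tau)^+\cdot\one[v_j\geq p_j].
\]
By (V2), the expectation of the $j$'th summand given $v_{-j}$ is at most $\E[(\vv_j-\tau)^+]+\delta$. Hence
\[
\Rev(M,\F)-n\delta\leq\tau+\int_\tau^\infty h(x)\,dx=\int_0^\infty\min\{1,h(x)\}\,dx .
\]
By independence, $\Pr[\max_j\vv_j>x]\geq1-e^{-h(x)}\geq(1-\frac1e)\min\{1,h(x)\}$. Integrate, apply (V3), and let $\delta\to0$.
\end{proof}

\subsection{Two Units and Lotteries}

Definition \ref{def-moral} also makes sense when several players can win, and for randomized mechanisms if $\pi_j$ is read as an expected profit. Theorem \ref{thm-main} clearly extends to probability distributions over deterministic $\alpha$-moral mechanisms. It does not extend to the two settings just mentioned, in which two players can have positive profits at once and each can be deterred from lying by the loss of the other.

\begin{proposition}\label{prop-limits}
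Let $\alpha>0$. In each of the following settings with two i.i.d.\ players, some $\alpha$-moral mechanism earns more than every truthful one.
\begin{enumerate}
\item There are two units, each player wants one, and the values are uniform on $\{1,2\}$.
\item There is one item, mechanisms may be randomized with profits taken in expectation, and the values are $1,2,4$ with probabilities $\frac12,\frac14,\frac14$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma=\frac\alpha{1+\alpha}$, so that $\gamma=\alpha(1-\gamma)$. In both settings we start with an optimal truthful mechanism and raise the payments in the single instance $(2,2)$. This creates no profitable lie in any other instance, so morality has to be checked only at $(2,2)$.

In the first setting, a truthful mechanism earns at most $1$ from each player given the other's value. Offer each player a unit at price $1$ if the other bids exactly $2$, and at price $2$ otherwise. This is truthful and earns $2$. Now charge each player $1+\gamma$ in the instance $(2,2)$. A lie there gains at most $\gamma$, and it reduces the other player's profit from $1-\gamma$ to $0$. The mechanism is thus $\alpha$-moral, and it earns $2+\gamma/2$.

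In the second setting the virtual values are $0,0,4$, so the optimal revenue of truthful mechanisms, including randomized ones, is $4\cdot\frac7{16}=\frac74$ \cite{Myerson,Elkind,GH}. Offer the item to player $1$ at price $4$, and if his bid is below $4$, offer it to player $2$ at price $4$. There is one exception: a player whose opponent bids exactly $2$ faces a menu instead. If he bids at least $4$, he gets the item for $\frac52$. If he bids in $[1,4)$, he gets it with probability $\frac12$ and pays $1$ when he does. If he bids less, he gets nothing.

The allocation probabilities always sum to at most $1$, and each player receives an option that is best for his bid. The posted price and the menu both earn $1$ in expectation, so this truthful mechanism earns $1+\frac34$. Now charge the winner of the lottery $1+\gamma$ in the instance $(2,2)$. A lie there gains at most $\gamma/2$, and it reduces the other player's expected profit from $(1-\gamma)/2$ to $0$. The mechanism is thus $\alpha$-moral, and it earns $\frac74+\frac\gamma{16}$.
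\end{proof}

\appendix

\section{Missing Proofs from Section \ref{sec-properties}}\label{app-missing}

\begin{proof}[Proof of Lemma \ref{lem-prices}]
Let $M$ be $\alpha$-moral and fix $v_{-j}$. Suppose that player $j$ wins with two bids that lead to different payments. When his value is the bid with the higher payment, he gains by reporting the other one, and no one else loses. This contradicts morality. So all winning bids lead to the same payment, which we call $p_{-j}(v_{-j})$. If there is no winning bid we set $p_{-j}(v_{-j})=\infty$.\footnote{The sets $\{p_{-j}\leq x\}$ are projections of Borel sets. Hence these prices are measurable with respect to the completion of any Borel probability measure, and the expectations in this paper are well defined.} A loser $j$ with $u_j>0$ can gain $u_j$ by making a winning bid. The others then lose $u_w$ if $w$ was the winner, and nothing if there was no winner. Both conditions follow.

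Conversely, suppose that the conditions hold. A lie either leaves the winner's profit unchanged or reduces it to $0$. A loser $j$ can gain only by winning, and then he gains $u_j$. If $u_j>0$, there was a winner $w$, who loses $u_w$, and $u_j\leq\alpha u_w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-virtual}]
We start with finite supports. Fix a player and omit his index. Let the support be $x_1>\dots>x_m$, let $q_\ell=\Pr[v\geq x_\ell]$, and let $q_0=0$. Let $R$ be the least concave non-decreasing function on $[0,1]$ with $R(0)=0$ and $R(q_\ell)\geq x_\ell q_\ell$ for $1\leq\ell\leq m$. It follows the upper concave hull of the origin and the points $(q_\ell,x_\ell q_\ell)$ until that hull reaches its maximum, and is constant afterwards.

Let $\vv(x_\ell)$ be the slope of $R$ on $[q_{\ell-1},q_\ell]$. For any other $x$, let $\vv(x)$ be the value of $\vv$ at the largest support point below $x$, or $0$ if there is none. Then $\vv$ is non-negative and non-decreasing, and
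\begin{equation}\label{eq-hull}
\E\big[\vv(v)\cdot\one[v\geq x_\ell]\big]=R(q_\ell)\geq x_\ell q_\ell .
\end{equation}
Call $\ell$ a \emph{corner} if $\vv(x_\ell)>\vv(x_{\ell+1})$, where $\vv(x_{m+1})$ stands for $0$. At a corner, $R$ passes through a vertex of the hull, so \eqref{eq-hull} is an equality.

For (V1), suppose that $\vv(x_\ell)>0$, and let $k\geq\ell$ be the largest index with $\vv(x_k)=\vv(x_\ell)$. Then $k$ is a corner, and concavity gives $\vv(x_\ell)\leq R(q_k)/q_k=x_k\leq x_\ell$. This implies (V1) off the support as well. For (V2) with $\delta=0$, the case $t>x_1$ is trivial. Otherwise apply \eqref{eq-hull} to the smallest support point $x_\ell\geq t$.

For (V3), consider Myerson's auction. It sells to the player with the highest virtual value if that value is positive, breaking ties by index, and charges him his smallest winning bid. Given the other bids, the set of winning bids of a player is either empty or equal to $[x_\ell,\infty)$ for a corner $\ell$. So the auction is truthful. By the equality in \eqref{eq-hull}, its expected revenue is the expected virtual value of the winner, which is $\E[\max_j\vv_j(v_j)]$.

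Now let the supports be bounded, and write $\lfloor x\rfloor$ for $x$ rounded down to a multiple of $\delta$. Apply the construction to the distributions of the rounded values. The resulting functions satisfy (V1) and $\vv(x)=\vv(\lfloor x\rfloor)$. The auction has the same outcome on rounded and unrounded bids, so (V3) holds. Finally, fix $t\geq0$ and let $t'=\lfloor t\rfloor$. Since $\vv\leq t'$ on $[t',t)$,
\[
\E\big[(\vv(v)-t)\one[v\geq t]\big]\geq\E\big[(\vv(v)-t')\one[v\geq t]\big]-\delta\geq\E\big[(\vv(v)-t')\one[v\geq t']\big]-\delta\geq-\delta .
\]
The last step is the finite case, as $v\geq t'$ if and only if $\lfloor v\rfloor\geq t'$.
\end{proof}

\section{Proof of Proposition \ref{prop-main}}\label{app-main}

Fix an instance and rename the players according to their rank, so that $\vv_1\geq\vv_2\geq\dots\geq\vv_n$. If $n=2$, put $\vv_3=0$. Then $\rho(1)=2$ and $\rho(j)=1$ for $j\geq2$, and
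\[
A_1=\vv_2,\qquad A_j=\vv_1\ \ (j\geq2),\qquad B_1=B_2=\vv_3,\qquad B_j=\vv_2\ \ (j\geq3).
\]
We have to show that
\[
L:=2\Rev^M(v)+\sum_j\big(g_j(s_j)+g_j(t_j)\big)\leq2\vv_1 .
\]
Let $a=\min\{\vv_1,s_1\}$, $b=\min\{\vv_1,t_1\}$ and $c=\min\{\vv_2,t_2\}$. By the definition of the thresholds,
\begin{equation}\label{eq-abc}
a\geq\vv_2,\qquad a\geq b\geq\vv_3,\qquad c\geq\vv_3 .
\end{equation}
Since $g_j(t)\leq(\vv_j-t)^+$, we have
\begin{equation}\label{eq-three}
g_1(s_1)\leq\vv_1-a,\qquad g_1(t_1)\leq\vv_1-b,\qquad g_2(t_2)\leq\vv_2-c .
\end{equation}
All other corrections are non-positive, because $s_j\geq\vv_1$ for $j\geq2$ and $t_j\geq\vv_2$ for $j\geq3$. We drop them from $L$ whenever they are not needed.

If nobody wins, then \eqref{eq-abc} and \eqref{eq-three} give $L\leq2\vv_1+\vv_2-a-b-c\leq2\vv_1$. From now on, let $w$ be the winner. By Lemma \ref{lem-prices},
\begin{equation}\label{eq-moral}
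u_w\geq\beta u_j\qquad\text{for every }j\neq w .
\end{equation}
The next lemma lists the consequences of \eqref{eq-moral} that we use. The golden ratio enters the proof only through this lemma.

\begin{lemma}\label{lem-golden}
The following statements hold.
\begin{enumerate}
\item[(i)] If $j\in\{1,2\}$, $j\neq w$, $t_j<\vv_2$ and $v_w\leq v_{\rho(j)}$, then $p_w\leq r_j\leq t_j$.
\item[(ii)] If $\{w,j\}=\{1,2\}$, then $r_w+r_j-p_w\geq v_j$.
\item[(iii)] If $w\neq1$ and $v_w<r_w$, then $p_w<p_1$.
\item[(iv)] If $w\neq1$ and $v_w\leq v_1$, then $2p_w\leq p_1+r_w$.
\end{enumerate}
\end{lemma}

The proposition follows from two claims, which correspond to the two cases of Section \ref{subsec-warmup}. We prove the claims first and the lemma last.

\begin{claim}\label{clm-high}
If $v_w\geq s_w$, then $L\leq2\vv_1$.
\end{claim}

\begin{claim}\label{clm-low}
If $v_w<s_w$, then $L\leq2\vv_1$.
\end{claim}

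\subsection{Proof of Claim \ref{clm-high}}

The winner reaches both of his thresholds, so
\begin{equation}\label{eq-winner}
p_w+g_w(s_w)\leq\vv_w,\qquad\qquad p_w+g_w(t_w)=\vv_w-(t_w-p_w)\leq\vv_w .
\end{equation}
If $w\geq3$, then \eqref{eq-three} and \eqref{eq-winner} give $L\leq2\vv_3+2\vv_1+\vv_2-a-b-c$, which is at most $2\vv_1$ by \eqref{eq-abc}.

Otherwise let $\{w,j\}=\{1,2\}$, so that $\vv_w+\vv_j=\vv_1+\vv_2$. It suffices to show that each of the sums
\[
S=p_w+g_w(s_w)+g_j(s_j),\qquad\qquad T=p_w+g_w(t_w)+g_j(t_j)
\]
is at most $\vv_1$. Since $s_j\geq\vv_2$ and $\vv_j\geq\vv_2$, we have $g_j(s_j)\leq\vv_j-\vv_2$. Thus $S\leq\vv_w+\vv_j-\vv_2=\vv_1$. If $t_j\geq\vv_2$, the same argument bounds $T$.

Suppose then that $t_j<\vv_2$. Now $g_j(t_j)=\vv_j-t_j$, so $T=\vv_1+\vv_2-(t_w+t_j-p_w)$, and we need
\[
t_w+t_j-p_w\geq\vv_2 .
\]
Since $\rho(j)=w$, Lemma \ref{lem-golden}(i) gives $p_w\leq r_j\leq t_j$. This proves the inequality if $t_w\geq\vv_2$. If instead $t_w<\vv_2\leq A_w$, then $t_w\geq r_w$ by the definition of $t_w$, and Lemma \ref{lem-golden}(ii) gives $t_w+t_j-p_w\geq r_w+r_j-p_w\geq v_j\geq\vv_2$. \qed

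\subsection{Proof of Claim \ref{clm-low}}

Since $p_w\leq v_w<s_w$, we have $v_w<A_w$. As $v_1\geq\vv_1\geq A_1$, it follows that $w\neq1$, and
\begin{equation}\label{eq-low}
p_w\leq v_w<\vv_1\leq v_1 .
\end{equation}
We first bound the winner's price:
\begin{align}
v_w<t_w\quad&\Longrightarrow\quad p_w\leq b,\label{eq-below}\\
v_w\geq t_w\quad&\Longrightarrow\quad 2p_w\leq a+t_w.\label{eq-between}
\end{align}

For \eqref{eq-below}, it suffices by \eqref{eq-low} to show that $p_w\leq t_1$. From $p_w\leq v_w<t_w$ we get that $v_w<r_w$ or $v_w<B_w$. In the first case, Lemma \ref{lem-golden}(iii) gives $p_w<p_1\leq t_1$. In the second case, $p_w\leq v_w<\vv_2\leq v_2$. So either $t_1\geq\vv_2>p_w$, or Lemma \ref{lem-golden}(i) applies with $j=1$ and gives $p_w\leq t_1$.

For \eqref{eq-between}, note that $t_w\leq v_w<A_w$ forces $t_w\geq r_w$. If $a=\vv_1$, then both $a$ and $t_w$ are at least $p_w$. Otherwise $a=s_1\geq p_1$, and Lemma \ref{lem-golden}(iv) gives $2p_w\leq p_1+r_w\leq a+t_w$.

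\paragraph{Case I: $w=2$.} By \eqref{eq-three},
\[
L-2\vv_1\leq2p_2-a-b+g_2(t_2).
\]
\begin{itemize}
\item If $v_2<t_2$, then $g_2(t_2)=0$, and $p_2\leq b\leq a$ by \eqref{eq-below}. So the right side is non-positive.
\item If $v_2\geq t_2$, we need $2p_2+\vv_2\leq a+b+t_2$. When $b\geq\vv_2$ this follows from \eqref{eq-between}. Otherwise $b=t_1<\vv_2$, and Lemma \ref{lem-golden}(i) with $j=1$ gives $p_2\leq b$. Adding $p_2\leq t_2$ and $\vv_2\leq a$ yields the inequality.
\end{itemize}

\paragraph{Case II: $w\geq3$.} Put $a'=a-\vv_2+c$. By \eqref{eq-three},
\[
L-2\vv_1\leq2p_w-a'-b+g_w(t_w).
\]
If $c=\vv_2$, then $a'=a$. Otherwise $c=t_2<\vv_2$, and by \eqref{eq-low} we may apply Lemma \ref{lem-golden}(i) with $j=2$ to get $p_w\leq c\leq a'$. Thus $a'=a$ or $a'\geq p_w$.
\begin{itemize}
\item If $v_w<t_w$, then $g_w(t_w)=0$, and $p_w\leq b\leq a$ by \eqref{eq-below}. Hence both $a'$ and $b$ are at least $p_w$, and the right side is non-positive.
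\item If $v_w\geq t_w$, the right side equals $(2p_w-a'-t_w)+(\vv_w-b)$. The first term is non-positive, by \eqref{eq-between} if $a'=a$, and because $t_w\geq p_w$ if $a'\geq p_w$. The second term is non-positive because $\vv_w\leq\vv_3\leq b$.
\end{itemize}
In all cases $L\leq2\vv_1$. \qed

\subsection{Proof of Lemma \ref{lem-golden}}

(i) We have $A_j\geq\vv_2>t_j\geq\min\{A_j,r_j\}$. Therefore $r_j\leq t_j<\vv_2\leq v_j$, and in particular $u_j\geq r_j-p_j=\beta(v_{\rho(j)}-p_j)$. By \eqref{eq-moral} and $1-\beta^2=\beta$,
\[
p_w=v_w-u_w\leq v_{\rho(j)}-\beta u_j\leq v_{\rho(j)}-\beta^2(v_{\rho(j)}-p_j)=p_j+\beta(v_{\rho(j)}-p_j)=r_j .
\]

\noindent(ii) The players $w$ and $j$ are each other's rivals. By \eqref{eq-moral},
\[
r_w+r_j-p_w=\beta(v_j-p_w)+p_j+\beta(v_w-p_j)=p_j+\beta(u_w+u_j)\geq p_j+(\beta^2+\beta)u_j=v_j .
\]

\noindent(iii) By \eqref{eq-moral}, $\beta(v_1-p_1)\leq v_w-p_w<r_w-p_w=\beta(v_1-p_w)$. Hence $p_w<p_1$.

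\medskip
\noindent(iv) By \eqref{eq-moral} and $1/\beta=1+\beta$, we have $v_1-p_1\leq(1+\beta)u_w\leq(1+\beta)(v_1-p_w)$. Rearranging gives $p_w-p_1\leq\beta(v_1-p_w)=r_w-p_w$. \qed

\end{document}
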